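# The sharp Sobolev threshold for the stability of stratified states in the three-dimensional rotating primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Luo, Mao and Wang proved that stably stratified equilibria of the viscous rotating primitive equations with non-diffusive density, in a no-slip channel, are asymptotically stable under small compatible $H^4$ perturbations. We prove asymptotic stability for perturbations that are small in $H^s$ with any $s>5/2$, with no compatibility condition on the velocity and with optimal decay rates for the density. We show that the result fails at $s=5/2$, and that our boundary condition on the density is necessary.

## 1. Introduction

### 1.1 The equations

Let $\Omega=\mathbb T^2\times(0,1)$, with $\mathbb T^2=(\mathbb R/2\pi l\mathbb Z)^2$ and coordinates $(x,z)$. For $\mu,g>0$ and $f\in\mathbb R$ we consider
$$
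\begin{gathered}
\rho_t+U\cdot\nabla\rho=0,\qquad \rho(v_t+U\cdot\nabla v+fv^\perp)-\mu\Delta v+\nabla_hp=0,\\
\partial_zp=-g\rho,\qquad \operatorname{div}U=0,\qquad U=(v,w)=0\ \text{ on }\partial\Omega .
\end{gathered}\tag{1.1}
$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\tilde\phi$ for $\phi$ minus its horizontal mean. Put
$$w[\phi]=-\int_0^z\operatorname{div}_h\phi,\qquad V=\{\phi\in H^1_0(\Omega;\mathbb R^2):w[\phi]|_{z=1}=0\}.$$
Then $v\in V$ and $w=w[v]$. With $G=\rho(v_t+U\cdot\nabla v+fv^\perp)$, the momentum equation reads
$$(G,\phi)+\mu(\nabla v,\nabla\phi)+g(\rho,w[\phi])=0\qquad(\phi\in V).\tag{1.2}$$
Note that $(\rho,w[\phi])=-(\int_0^z\nabla_h\rho,\phi)$.

### 1.2 Previous results

The best result I know for (1.1) is due to Fan, Luo, Mao and Wang [1, Theorems 1.1 and 1.2]. They take a positive profile $\rho_e\in C^6([0,1])$ with $\rho_e'<0$. They assume that $\rho_0-\rho_e\in H^4\cap H^2_0$ and $v_0\in H^4\cap V$ have small norm $\mathsf N$ and satisfy the nonlocal compatibility condition $v_t(0)|_{\partial\Omega}=0$. The solution is then global and bounded in $H^4$, and
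$$\|\rho-\rho^*\|+\|\nabla_h\rho\|+\|v\|_{H^2}+\|v_t\|\le C\mathsf N(1+t)^{-1}.\tag{1.3}$$
Here $\rho^*$ is the decreasing function of $z$ that is equimeasurable with $\rho_0$.

For related viscous models the known results also need four derivatives.

- Luo and Wang [2] treat the doubly periodic, non-rotating two-dimensional primitive equations in $H^m$, for integers $m\ge4$.
- For the two-dimensional Stokes–transport system in a no-slip channel, Dalibard, Guillod and Leblond [3] need $H^6\cap H^2_0$, and Park [4] needs $H^4\cap H^2_0$.

Sharp thresholds are known for the porous medium equation and the damped Boussinesq equations in two-dimensional domains without boundary [5, 6, 7].

### 1.3 New results

Let $\Lambda=(1-\Delta_h)^{1/2}$ and
$$\|\phi\|_{a,j}=\|\Lambda^a\phi\|_{L^2(\mathbb T^2;H^j(0,1))},\qquad \|\phi\|_a=\|\phi\|_{a,0}.$$
Fix $s\in(5/2,3)$. Let $\mathcal V\supset H^s\cap V$ be the space of $v\in V$ with
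$$\|v\|_{\mathcal V}=\|v\|_{H^2}+\|\nabla v\|_{s-1}<\infty .$$
A *strong solution* on $[0,T]$ is a solution with $\min\rho>0$ and
$$\rho\in C_tH^s,\quad v\in C_t\mathcal V\cap L^2_tH^3,\quad v_t\in C_tL^2\cap L^2_tV,\quad \Lambda^{s-1}v\in L^2_tH^2\cap H^1_tL^2 .$$
In particular $U\in L^2_tH^s$.

**Theorem 1.** *Let $5/2<s<3$ and $f\in\mathbb R$. Let $\rho_e\in C^4([0,1])$ satisfy $\rho_e>0$ and $\rho_e'<0$ on $[0,1]$. There are $\varepsilon_0,C>0$ with the following property. Suppose that $\rho_0$ and $\partial_z\rho_0$ are constant on each lid, that $v_0\in\mathcal V$, and that*
$$\varepsilon:=\|\rho_0-\rho_e\|_{H^s}+\|v_0\|_{\mathcal V}\le\varepsilon_0 .$$
*Then (1.1) has a unique global strong solution. For $t\ge0$ and $0\le\sigma\le s$,*
$$\|\rho(t)-\rho_e\|_{H^s}+\|v(t)\|_{\mathcal V}+\int_0^\infty\|\nabla U\|_{L^\infty}\le C\varepsilon,$$
$$\|\rho(t)-\rho^*\|_{H^\sigma}\le C\varepsilon(1+t)^{-(s-\sigma)/4},$$
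$$\|v(t)\|_{H^1}+\|v_t(t)\|\le C\varepsilon(1+t)^{-(s+2)/4},\qquad \|v(t)\|_{H^2}\le C\varepsilon(1+t)^{-(s+1)/4}.$$

Smoother data are covered by embedding, and they need only be small in $H^s$. We do not claim uniform bounds in $H^\sigma$ for $\sigma\ge3$.

**Theorem 2 (sharpness).** *Let $\rho_e$ be as above.*

*(a) There are $\rho_0$, with $\rho_0-\rho_e\in C^4_c(\Omega)$ arbitrarily small in $H^{5/2}$, for which the strong solution with data $(\rho_0,0)$ either breaks down in finite time or satisfies*
$$\int_0^\infty\|\nabla U\|_{L^\infty}=\infty\quad\text{and}\quad \sup_t\|\rho(t)\|_{H^\sigma}=\infty\ \text{ for every }\sigma>3/2 .$$

*(b) If $\rho_0$ or $\partial_z\rho_0$ is non-constant on a lid, then the strong solution either breaks down in finite time or has $\sup_t\|\rho(t)\|_{H^\sigma}=\infty$ for every $\sigma>3/2$.*

*(c) There is $c>0$ such that, for each $t\ge0$, some data in Theorem 1 with arbitrarily small $\varepsilon>0$ satisfy*
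$$\|\rho(t)-\rho^*\|_{H^\sigma}\ge c\varepsilon(1+t)^{-(s-\sigma)/4}\qquad(0\le\sigma\le s).$$
*The exponent $(s+2)/4$ for $\|v\|_{H^1}$ is also optimal.*

The proof also improves (1.3) within the class of [1].

**Corollary 3.** *For small $\mathsf N$, the solutions of [1, Theorem 1.1] satisfy $\|v\|_{H^1}+\|v_t\|\le C\mathsf N(1+t)^{-3/2}$.*

### 1.4 Method and credits

A density wave with horizontal frequency $k$ and vertical frequency $n$ relaxes at a rate of order $|k|^2/(n^2(n^2+|k|^2))$. Near $s=5/2$ this barely makes $\|\nabla U\|_{L^\infty}$ integrable, so no decay may be lost. Two steps are new.

- In §7 we obtain the full linear decay rate for horizontal derivatives of $w$. The transport term is too large to be treated as a source. We control it by testing a Stokes problem with a Lie bracket.
- In §8 we construct a fractional energy that is compatible with both the no-slip Stokes operator and transport by a Lipschitz field.

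Several ideas come from elsewhere.

- The operator $\Delta\partial_z^2$, the local iteration scheme, and the control of linear terms by a positive power of the initial energy follow [1].
- The Poincaré inequality on level surfaces, time-averaged decay, and differentiating the dissipation follow Park [4].
- The weight $1/(-\partial_z\rho)$ is used in [2, 8], in the spirit of Masmoudi and Wong [9].
- The bubble in Theorem 2(a) is an idea of Kiselev and Yao [10].

## 2. Tools

Write
$$s=2+r=\tfrac52+8\kappa,\qquad 0<\kappa<\tfrac1{16},\qquad \|\phi\|_*=\|\phi\|_{1+\kappa,\,1/2+\kappa}.$$
Implicit constants depend only on $s,\mu,g,f,l$ and on bounds for $\|\rho_e\|_{C^4}$, $1/\rho_e$ and $1/|\rho_e'|$.

Up to constants, $\|\phi\|_{a,j}$ is log-convex in $(a,j)$; we call this *interpolation*. Also
$$\|\phi\|_{H^\sigma}\simeq\|\phi\|_{\sigma,0}+\|\phi\|_{0,\sigma},\qquad \|\phi\|_{L^\infty}\lesssim\|\phi\|_*\lesssim\|\phi\|_{H^{s-1}} .$$
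Functions in $H^{s-1}$ are multipliers of $H^\sigma$ for $0\le\sigma\le s-1$. For $\phi\in V$,
$$\|\phi\|_{a+1}+\|\phi\|_{a,1}+\|w[\phi]\|_{a,1}\lesssim\|\nabla\phi\|_a .$$

### 2.1 Products

Let $\mathcal C_a(\phi,\chi)=|\nabla_h|^a(\phi\chi)-\phi|\nabla_h|^a\chi-\chi|\nabla_h|^a\phi$.

**Lemma 4.** *For nonnegative indices with $a+a'>1$ and $j+j'>1/2$,*
$$\|\phi\chi\|\lesssim\|\phi\|_{a,j}\|\chi\|_{a',j'}.\tag{2.1}$$
*Moreover, for $\alpha\in\{0,\frac12\}$,*
$$\|\phi\chi\|_{s-1}\lesssim\|\phi\|_{s-1,1}\|\chi\|_{s-1},\qquad \|[\Lambda^{s-1},\phi]\chi\|\lesssim\|\phi\|_{H^s}\|\chi\|_1,\tag{2.2}$$
$$\|\mathcal C_a(\phi,\chi)\|\lesssim\begin{cases}\|\nabla_h\phi\|_*\|\tilde\chi\|_{a-1},&1\le a\le3,\\ \|\phi\|_a\|\tilde\chi\|_*,&1\le a\le2,\end{cases}\tag{2.3}$$
$$\|\chi\nabla\phi\|_{H^r}+\|\phi\nabla\chi\|_{H^r}\lesssim\|\phi\|_*\|\chi\|_{H^{s-1}}+\|\Lambda^\alpha\phi\|_{H^{s-1}}\|\chi\|_{1+\kappa-\alpha,\,1/2+\kappa},\tag{2.4}$$
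$$\|\phi\chi\|_{H^r}\lesssim(\|\phi\|_*+\|\phi\|_{1-6\kappa,\,r})\|\chi\|_{H^r}.\tag{2.5}$$

*Proof.* Extend the functions in $z$ and take Fourier transforms, with variables $\xi_i=(k_i,n_i)$. The inverse squares of the two weights in (2.1) have bounded convolution. By Cauchy–Schwarz, the right side of (2.1) therefore bounds $\||\hat\phi|*|\hat\chi|\|_{L^2}$. The other estimates follow from this bound and from inequalities between symbols.

For (2.2), the symbols are bounded by $\langle k_1\rangle^{s-1}+\langle k_2\rangle^{s-1}$ and by $|k_1|^{s-1}+|k_1|\langle k_2\rangle^r$.

The symbol of $\mathcal C_a$ is $O(\min_i|k_i|\cdot\max_i|k_i|^{a-1})$. This is $O(|k_1||k_2|^{a-1})$ if $a\le2$. For the second bound in (2.3), use (2.1) with the indices $(a-1,0)$ and $(2-a+\kappa,\frac12+\kappa)$. If $a>2$ there is an extra term $|k_1|^{a-1}|k_2|$, for which we use $(3-a+\kappa,\frac12+\kappa)$ and $(a-2,0)$.

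For (2.4), use $\langle\xi_1+\xi_2\rangle^r(|\xi_1|+|\xi_2|)\lesssim\langle\xi_2\rangle^{s-1}+\langle\xi_1\rangle^{s-1}$.

For (2.5), use $\langle\xi_1+\xi_2\rangle^r\lesssim\langle\xi_2\rangle^r+\langle k_1\rangle^r+\langle n_1\rangle^r$. In the last two terms, measure $\chi$ in $\|\cdot\|_{r,0}$ and $\|\cdot\|_{7\kappa,1/2+\kappa}$ respectively. ∎

### 2.2 The hydrostatic Stokes problem

We use Ziane's theorem [11], also stated in [1, §2.3]. If $u\in V$ and $\mu(\nabla u,\nabla\phi)=(h,\phi)$ for all $\phi\in V$, then
$$\|u\|_{H^{m+2}}\lesssim\|h\|_{H^m}\qquad(m=0,1).\tag{2.6}$$
Put $\phi^{\rm pot}=\nabla_h\Delta_h^{-1}\operatorname{div}_h\phi$ and $\phi^{\rm rot}=\phi-\phi^{\rm pot}$. These orthogonal projections preserve $V$, and $w[\phi^{\rm rot}]=0$. The map $h\mapsto u$ commutes with them and with scalar horizontal multipliers.

Let $D=\nabla\partial_z$. Let $A=D^*D$ be the self-adjoint operator that acts on the horizontal mode $k$ as $\partial_z^4-|k|^2\partial_z^2$, with the clamped conditions $\phi=\partial_z\phi=0$ at the lids. We expand in an orthonormal basis of joint eigenfunctions of $A$ and $-\Delta_h$. The eigenvalues are denoted by $\lambda$ and $|k|^2$, and the coefficients from now on by $\hat\phi$. By Poincaré's inequality, $\lambda\ge\max(1,|k|^2)$.

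Since $\|\partial_z^4\phi\|\le\|A\phi\|+\|\Delta_hD\phi\|$, we have
$$\|\phi\|_{H^\sigma}^2\simeq\sum(\lambda+|k|^4)^{\sigma/2}|\hat\phi|^2\qquad(\phi\in H^\sigma\cap H^2_0,\ 2\le\sigma\le4),\tag{2.7}$$
$$\|D\phi\|_{H^j}^2\lesssim\sum\lambda(\lambda+|k|^4)^{j/2}|\hat\phi|^2\qquad(j=0,1,2).\tag{2.8}$$
The endpoint cases are direct, and the others follow by interpolating the spaces. The spaces $H^\sigma\cap H^2_0$ do interpolate, because the trace map has a right inverse that is bounded for both $\sigma=2$ and $\sigma=4$.

For $\theta\in L^2$ define $u=\mathcal S\theta\in V$ by
$$\mu(\nabla u,\nabla\phi)=-g(\theta,w[\phi])\qquad(\phi\in V),$$
and let $\omega=w[u]$. Testing with $u^{\rm rot}$ gives $u^{\rm rot}=0$. Hence
$$u=-\nabla_h\Delta_h^{-1}\partial_z\omega,\qquad \mu\Delta\partial_zu=-g\nabla_h\theta,\qquad \mu A\omega=g\Delta_h\theta .\tag{2.9}$$
Using (2.6) and the inequality $\|\omega_k'\|^2\le\|\omega_k\|\|\omega_k''\|$ in each mode, we get
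$$\|\nabla u\|^2=\frac{g^2}{\mu^2}\sum\frac{|k|^2}{\lambda}|\hat\theta|^2,\qquad \|u\|_{H^2}\lesssim\|\nabla_h\theta\|,\qquad \|u\|_{1/2}^2\lesssim\|\omega\|\|\nabla u\|.\tag{2.10}$$
The second identity in (2.9) gives $\|(\nabla u)_k\|_{H^2(0,1)}\lesssim|k|^2\|(\nabla u)_k\|+|k|\|\theta_k\|$. Interpolating in $z$ and summing over $k$, we obtain for $0\le j\le2$
$$\|\nabla u\|_{a,j}\lesssim\|\nabla u\|_{a+j}+\|\nabla u\|_{a+j/2}^{1-j/2}\|\tilde\theta\|_{a+j/2}^{j/2}.\tag{2.11}$$

### 2.3 Decay in the mean

Throughout, $\tau=1+t$. For a function $\phi$ on $[0,T]$ set
$$[\phi]_{p,\gamma}=\sup_{t\le T}\ \tau^{\gamma-1/p}\|\phi\|_{L^p([t,2t+1]\cap[0,T])}.$$
We write $\phi\lesssim_pK\tau^{-\gamma}$ if $[\phi]_{p,\gamma}\lesssim K$. For $p=\infty$ this is a pointwise bound. Such bounds weaken as $p$ decreases, and they multiply according to Hölder's inequality.

By dyadic summation, $\phi\lesssim_1K\tau^{-\gamma}$ implies $\int_t^T|\phi|\lesssim K\tau^{1-\gamma}$ if $\gamma>1$. It implies $\int_0^t|\phi|\lesssim K\tau^{1-\gamma}$ if $\gamma<1$.

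**Lemma 5.** *Let $E,\mathcal D,\mathcal R\ge0$ and $0<\gamma<4$. Suppose that $E(0)\lesssim K^2$, that $E'+\mathcal D\le\mathcal R\lesssim_1K^2\tau^{-1-\gamma}$, and that $4E/\tau\le\mathcal D/2+\mathcal R$ for $t\ge t_0$, where $t_0\lesssim1$. Then $E\lesssim K^2\tau^{-\gamma}$ and $\mathcal D\lesssim_1K^2\tau^{-1-\gamma}$.*

*Proof.* Integrate $E'+\mathcal D\le\mathcal R$ up to $t_0$. Afterwards integrate $(\tau^4E)'+\tau^4\mathcal D/2\le2\tau^4\mathcal R$. ∎

## 3. Local existence

We use the standard transport theorem [12, Theorem 3.19], after extending all functions across the lids. If $U,F\in L^1_tH^s$, $U|_{\partial\Omega}=0$ and $\phi(0)\in H^s$, then $\phi_t+U\cdot\nabla\phi=F$ has a unique solution in $C_tH^s$, and
$$\|\phi(t)\|_{H^s}\le C(\|\phi(0)\|_{H^s}+\|F\|_{L^1H^s})\exp(C\|U\|_{L^1H^s}).$$
Since $U\in L^1_tW^{1,\infty}$, solutions in $C_tL^2$ with source in $L^1_tL^2$ are also given by integration along the flow. This justifies the $L^2$ transport identities used later.

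**Proposition 6.** *Let $\rho_0\in H^s$ with $\min\rho_0>0$, and let $v_0\in\mathcal V$. There is a unique strong solution on some interval $[0,T]$. The time $T$ depends only on upper bounds for $\|\rho_0\|_{H^s}$, $\|1/\rho_0\|_{L^\infty}$ and $\|v_0\|_{\mathcal V}$.*

*Proof.* Let $Y$ be the velocity space in the definition of a strong solution, with $L^\infty_t$ in place of $C_t$. Constants $C_0$ depend only on the stated bounds, and constants $C_R$ may also depend on $R$.

Take $u\in Y$ with $\|u\|_Y\le R$ and $u(0)=v_0$, and put $\mathbf u=(u,w[u])$. Transport $\rho_0$ by $\mathbf u$. For $T\le T(R)$ the solution $\rho$ satisfies $\|\rho\|_{H^s}+\|1/\rho\|_{L^\infty}\le C_0$ and $\|\rho_t\|_{L^\infty}\le C_R$. Now solve
$$(\rho v_t,\phi)+\mu(\nabla v,\nabla\phi)=(h,\phi)\quad(\phi\in V),\qquad v(0)=v_0,$$
where $h=h_1+h_2$, $h_1=g\int_0^z\nabla_h\rho$ and $h_2=-\rho(\mathbf u\cdot\nabla u+fu^\perp)$.

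By (2.2), and by (2.1) with the indices $(0,1)$ and $(s-1,0)$,
$$\|h(0)\|\le C_0,\qquad \|h\|_{H^1}+\|h\|_{s-1}+\|\partial_th_1\|_{V'}\le C_R,\qquad \|\partial_th_2\|\le C_R(1+\|\nabla u_t\|).$$
Use Galerkin approximation in joint eigenfunctions of $\Delta_h$ and the Stokes operator, with $T\le T(R)$.

- Differentiating in $t$ and testing with $v_t$ bounds $v_t$ in $L^\infty L^2\cap L^2V$ by $C_0$.
- Testing with $\Lambda^{2s-2}v_t$ and using (2.2) then bounds $\sup\|\nabla v\|_{s-1}^2+\int\|v_t\|_{s-1}^2$ by $C_0$.
- In the limit, (2.6) with right sides $h-\rho v_t$ and $\Lambda^{s-1}(h-\rho v_t)$ gives $\|v\|_Y\le C_0$.

So for $R=C_0$ the map $u\mapsto v$ preserves our set. The set is nonempty, as one sees by solving with $\rho=\rho_0$ and $h=0$. By weak compactness it is complete in the norm of $W=L^\infty L^2\cap L^2V$.

For two inputs, the differences satisfy $\|\delta\rho\|\le C_0\sqrt T\|\delta u\|_W$. Testing the difference of the velocity equations with $\delta v$ gives a right side bounded by
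$$C_R\big(\|\delta v\|^2+(1+\|\nabla v_t\|)\|\delta\rho\|\|\nabla\delta v\|+\|\nabla\delta u\|\|\delta v\|\big).$$
Hence $\|\delta v\|_W\le C_R\sqrt T\|\delta u\|_W$. This gives a fixed point, and the same estimate gives uniqueness.

Continuity of $v$ in $\mathcal V$ follows from $L^2H^3\cap H^1H^1\subset C_tH^2$ and $L^2H^2\cap H^1L^2\subset C_tH^1$. Finally, $v_t$ is the $L^2(\rho\,dx\,dz)$-projection of $\rho^{-1}(h+\mu\Delta v)$ onto the closure of $V$. So $v_t\in C_tL^2$. ∎

On the lids $U$, $\nabla_hU$ and $\partial_zw$ vanish. Therefore
$$\partial_t\rho=0,\qquad \partial_t\partial_z\rho=-\partial_zv\cdot\nabla_h\rho\qquad\text{on }\partial\Omega.\tag{3.1}$$

## 4. The vertical displacement

Assume the hypotheses of Theorem 1. After adding to $\rho_e$ a cubic polynomial of size $O(\varepsilon)$, we may assume that $\rho_0-\rho_e\in H^2_0$. We use two facts about composition.

First, let $\varphi\in H^s\cap H^1_0$ be small and let $\Gamma(x,z)=(x,z+\varphi)$. Then composition with $\Gamma^{\pm1}$ is uniformly bounded on $H^\sigma$ for $0\le\sigma\le s$. This is clear for $\sigma\le1$. The chain rule and the multiplier property of $H^{s-1}$ raise $\sigma$ by one.

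Second, let $F\in C^4$, and let $\phi,\chi$ lie in a bounded set of $H^s$. Then $\|F(\phi+\chi)-F(\phi)\|_{H^s}\lesssim\|\chi\|_{H^s}$. Indeed, the difference is $\chi\int_0^1F'(\phi+y\chi)\,dy$. The integrand is bounded in $H^s$, as one sees by differentiating twice, because Lipschitz functions multiply $H^r$.

Take $\varphi=\rho_e^{-1}(\rho_0)-z$. Let $m(\zeta)$ be the horizontal mean of the last component of $\Gamma^{-1}(x,\zeta)$. Then $|\{\rho_0>\rho_e(\zeta)\}|=|\mathbb T^2|\,m(\zeta)$, so $\rho^*=\rho_e\circ m^{-1}$. Define
$$\eta=z-(\rho^*)^{-1}(\rho),\qquad \varrho=\rho-\rho^*,\qquad b=-(\rho^*)'\in H^{s-1}(0,1)\subset C^1([0,1]).$$
Then $\eta(0)=z-m(z+\varphi)$. The two facts give
$$\|\rho^*-\rho_e\|_{H^s}+\|\eta(0)\|_{H^s}\lesssim\varepsilon .$$
By the transport theorem and (3.1),
$$\eta_t+U\cdot\nabla\eta=w,\qquad \eta\in C_t(H^s\cap H^2_0).\tag{4.1}$$

Suppose now that $\|\eta\|_{H^s}$ is small. Since $\rho=\rho^*(z-\eta)$,
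$$\|\rho-\rho_e\|_{H^s}+\|\varrho\|_{H^s}\lesssim\varepsilon+\|\eta\|_{H^s}.\tag{4.2}$$
Put $\beta=b(z-\eta)$. This function is uniformly Lipschitz and $\beta\simeq1$. We have
$$\nabla_h\rho=\beta\nabla_h\eta,\qquad B:=-\partial_z\rho=\beta(1-\partial_z\eta)\simeq1 .$$

The surface $\{z-\eta=\zeta\}$ is a graph $z=h(x,\zeta)$. The volume below it is $|\mathbb T^2|\zeta$, because $\rho(t)$ and $\rho^*$ are equimeasurable. Thus $h-\zeta=\eta(x,h)$ has zero horizontal mean. Also $\nabla_hh=\nabla_h\eta/(1-\partial_z\eta)$. Poincaré's inequality for each $\zeta$ gives
$$\|\varrho\|\simeq\|\eta\|\lesssim\|\nabla_h\eta\|.\tag{4.3}$$
Consequently
$$\|\eta\|_a\simeq\|\tilde\rho\|_a\quad(1\le a\le2),\qquad \|\eta\|_s\lesssim\|\tilde\rho\|_s+\|\eta\|_{H^s}^2.\tag{4.4}$$
The last bound follows from $\beta\nabla_h^2\eta=\nabla_h^2\rho+b'(z-\eta)\nabla_h\eta\otimes\nabla_h\eta$ and $\|b'(z-\eta)\|_{H^r}\lesssim1$.

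Let $\Phi=\int_{z-\eta}^z(\rho-\rho^*(y))\,dy$, so that $\Phi\simeq\eta^2$. Since $\rho$ and $z-\eta$ are transported, $\Phi_t+U\cdot\nabla\Phi=\varrho w$. Testing (1.2) with $v$ gives
$$\mathcal H'+\mu\|\nabla v\|^2=0,\qquad \mathcal H:=\int_\Omega\big(\tfrac12\rho|v|^2+g\Phi\big)\simeq\|v\|^2+\|\varrho\|^2.\tag{4.5}$$

## 5. The bootstrap norm

Split the velocity into a static and an inertial part:
$$v^S=\mathcal S\rho,\qquad v^I=v-v^S,\qquad w^S=w[v^S],\qquad w^I=w[v^I].$$
Then $\mu(\nabla v^I,\nabla\phi)=-(G,\phi)$ for $\phi\in V$.

Let $\gamma_a=(s-a)/2$. For a strong solution on $[0,T]$ put $X=\varepsilon+X_1+X_2+X_3$, where
$$
\begin{aligned}
X_1&=\sup_{[0,T]}(\|\eta\|_{H^s}+\|v\|_{\mathcal V})+\Big(\int_0^T\|\nabla v\|_s^2+\|v_t\|_{s-1}^2\Big)^{1/2},\\
X_2&=\big[\|\tilde\rho\|_{s/2}\big]_{\infty,\frac s4}+\big[\|\nabla v\|_{s/2}\big]_{2,\frac12+\frac s4}+\big[\|\nabla v\|+\|v_t\|\big]_{\infty,\frac12+\frac s4}+\big[\|\nabla v_t\|\big]_{2,1+\frac s4},\\
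X_3&=\sum_{a\in\{s/2,\,s-1\}}\Big(\big[\|\nabla v^S\|_a\big]_{\infty,\frac12+\gamma_a}+\big[\|w\|_a\big]_{2,1+\gamma_a}\Big).
\end{aligned}
$$

**Proposition 7.** *If $X$ is sufficiently small, then $X\lesssim\varepsilon_1:=(\varepsilon^2+X^3)^{1/2}$, uniformly in $T$.*

The proof occupies §§5–9. We first collect consequences of the smallness of $X$.

**Basic bounds.** We have $\|\rho-\rho_e\|_{H^s}+\|\varrho\|_{H^s}+\|U\|_{s-1,1}\lesssim X$. In particular $\|U\|_{L^\infty}\lesssim X$ and $\|G\|\lesssim\|v_t\|+\|\nabla v\|$. By (2.6),
$$\|v\|_{H^2}\lesssim\|v_t\|+\|\nabla v\|+\|\nabla_h\rho\|\lesssim X\tau^{-s/4}.\tag{5.1}$$
Write $G=\rho^*(v_t+fv^\perp)+G_1$, where $G_1=\varrho(v_t+fv^\perp)+\rho U\cdot\nabla v$. By (2.2),
$$\|G_1\|_{s-1}\lesssim X(\|v_t\|_{s-1}+\|\nabla v\|_{s-1}).\tag{5.2}$$
Hence, by (2.6), $\|\nabla v^S\|_s\lesssim\|\nabla v\|_s+\|G\|_{s-1}\lesssim_2X\tau^{-1/2}$.

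**Decay of mixed norms.** For $j\ge0$ and $a+j\le s\le2a+j$,
$$\|\eta\|_{a,j}+\|\tilde\rho\|_{a,j}\lesssim X\tau^{-(s-a-j)/2}.\tag{5.3}$$
This follows by interpolation between the index pairs $(s/2,0)$, $(s,0)$ and $(0,s)$. If moreover $j\le2$, then
$$\|\nabla v^S\|_{a,j}\lesssim_2X\tau^{-(1+s-a-j)/2},\quad\text{and pointwise if }a+j\le s-1.\tag{5.4}$$
For $j=0$ this is interpolation. The general case follows from (2.11) and (5.3).

Interpolation also gives
$$\|\nabla v\|_a\lesssim_2X\tau^{-(1+s-a)/2}\qquad(s/2\le a\le s),\tag{5.5}$$
$$\|w\|_{a,j}\lesssim_2X\tau^{-(2+s-a-j)/2}\qquad(0\le j\le1,\ \ s/2\le a\le s-1+j).\tag{5.6}$$
In (5.6), the case $j=0$ comes from $X_3$ and the case $j=1$ from (5.5).

**The Lipschitz norm.** Put
$$L=\|\nabla U\|_*,\qquad \mathcal N=L\,(\|\nabla_h\rho\|+\|v\|_{H^2}).$$
By (5.1), $\mathcal N\lesssim XL\tau^{-s/4}$. By (2.6),
$$\|v^I\|_{H^3}\lesssim\|G\|_{H^1}\lesssim\|\nabla v\|+\|\nabla v_t\|+\mathcal N.\tag{5.7}$$
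Estimate (5.4) at $(1+4\kappa,\frac12+\kappa)$ gives the pointwise bound $\|\nabla v^S\|_*\lesssim X\tau^{-1-\kappa}$. Estimate (5.6) at $(2+\kappa,\frac12+\kappa)$ gives $\|\nabla_hw\|_*\lesssim_2X\tau^{-1-\kappa}$.

Now $L\lesssim\|\nabla v^S\|_*+\|\nabla_hw\|_*+\|v^I\|_{H^3}$. Absorb $\mathcal N\lesssim XL$, and note that $\frac12+\frac s4=\frac98+2\kappa$. We obtain
$$L\lesssim_2X\tau^{-1-\kappa},\qquad \mathcal N\lesssim_2X^2\tau^{-1-s/4},\qquad \|\nabla v\|_{L^\infty}\lesssim X\tau^{-1}+\|\nabla v_t\|+\mathcal N.\tag{5.8}$$
Let $F=U\cdot\nabla\varrho$, so that $\rho_t=bw-F$. Using (4.3),
$$\|G_1\|_1\lesssim X\|\nabla v_t\|+\mathcal N,\qquad \|F\|\lesssim X\|w\|+\mathcal N.\tag{5.9}$$

**Horizontal derivatives of the density.** The function $\theta_a=|\nabla_h|^a\rho$ satisfies
$$\partial_t\theta_a+U\cdot\nabla\theta_a=B|\nabla_h|^aw-R_a,\qquad R_a=|\nabla_h|^av\cdot\nabla_h\rho+\sum_{i=1}^3\mathcal C_a(U_i,\partial_i\rho).\tag{5.10}$$
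Let $a\in\{s/2,s-1\}$. For the first term of $R_a$, use (2.1) with the indices $(2-a+\kappa,\frac12+\kappa)$ and $(a-1,0)$. Use the first bound in (2.3) for $i=1,2$ and the second for $i=3$. This gives
$$\|R_a\|\lesssim L\|\theta_a\|+X\|w\|_a\lesssim_2X^2\tau^{-1-\gamma_a}.\tag{5.11}$$
For $a=s$, (2.1) and the first bound in (2.3) give
$$\|R_s\|\lesssim\|\nabla v\|_{s-1/2}\|\tilde\rho\|_{3/2+\kappa,\,1/2+\kappa}+XL\lesssim_2X^2\tau^{-1-\kappa}.\tag{5.12}$$
Here the two factors of the product decay with exponents $\frac34$ and $\frac14+3\kappa$, by (5.5) and (5.3).

## 6. Energy estimates and the bound for $X_2$

### 6.1 The time derivative

Differentiate (1.2) in time and test with $v_t$. This is justified by difference quotients, since $v_t\in C_tL^2\cap L^2_tV$. We get
$$
\begin{aligned}
&\tfrac12\tfrac d{dt}\big(\|\sqrt\rho\,v_t\|^2+g\|\sqrt b\,w\|^2\big)+\mu\|\nabla v_t\|^2\\
&\quad=g(F,w_t)-\big(\rho_t(\tfrac12v_t+U\cdot\nabla v+fv^\perp)+\rho(U_t\cdot\nabla v+U\cdot\nabla v_t),v_t\big)\\
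&\quad\lesssim(X\|\nabla v_t\|+X\|w\|+\mathcal N)\|\nabla v_t\|.
\end{aligned}\tag{6.1}
$$
We used (5.9), the bound $\|\rho_t\|_{L^\infty}\lesssim\min(X,L)$, and $\|U_t\cdot\nabla v\|\lesssim\|U_t\|_{0,1}\|\nabla v\|_{s-1}$.

Testing the differentiated equation with $v$ instead gives
$$\tfrac d{dt}\big(\tfrac\mu2\|\nabla v\|^2+(G,v)\big)+g\|\sqrt b\,w\|^2=g(F,w)+(G,v_t).\tag{6.2}$$

To treat the Coriolis force, note that $v^{\rm pot}=-\partial_z\nabla_h\Delta_h^{-1}w$. Integrating by parts in $z$ gives, for $\phi\in V$,
$$|(G,\phi)|\lesssim(\|v_t\|+\|G_1\|+\|w\|+\|v^{\rm rot}\|)\|\nabla\phi\|.$$
For $\phi=v^{\rm rot}$ the last term is absent, because $(v^{\rm rot})^\perp\cdot v^{\rm rot}=0$. Since $\mu\|\nabla v^{\rm rot}\|^2=-(G,v^{\rm rot})$, it follows that
$$\|\nabla v^{\rm rot}\|\lesssim\|\nabla v_t\|+\|w\|+\mathcal N,\qquad |(G,v_t)|\lesssim(\|\nabla v_t\|+\|w\|+\mathcal N)\|\nabla v_t\|.$$
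Moreover $(v^{\rm pot})^\perp$ is divergence-free, so it does not contribute to $G^{\rm pot}$. By (2.6),
$$\|w^I\|_2\lesssim\|G^{\rm pot}\|_1\lesssim\|\nabla v_t\|+\|w\|+\mathcal N.\tag{6.3}$$

We also have $|(G,v)|\lesssim\|v_t\|\|\nabla v\|+X\|\nabla v\|^2$. Add a large fixed multiple of (6.1) to (6.2). For small $X$ this produces a functional $\mathcal E$ with
$$\mathcal E\simeq\|v_t\|^2+\|\nabla v\|^2,\qquad \mathcal E'+c(\|\nabla v_t\|^2+\|w\|^2)\lesssim\mathcal N^2.\tag{6.4}$$
Testing (1.2) with $v_t$ shows that $\|v_t\|\lesssim\|v\|_{H^2}+\|\nabla_h\rho\|$. So $\mathcal E(0)\lesssim\varepsilon^2$.

### 6.2 Horizontal energies

For $a\in\{s/2,s\}$ let
$$E_a=\mathcal H+\tfrac12\|\sqrt{\rho^*}\,|\nabla_h|^av\|^2+\tfrac g2\|\theta_a/\sqrt B\|^2\simeq\|v\|_a^2+\|\tilde\rho\|_a^2 .$$
Apply $|\nabla_h|^a$ to (1.2) and test with $|\nabla_h|^av$. Test (5.10) with $g\theta_a/B$. The two terms $g(\theta_a,|\nabla_h|^aw)$ cancel, and the linear Coriolis term vanishes. Also $|B_t+U\cdot\nabla B|=|\partial_zU\cdot\nabla\rho|\lesssim L$. With (4.5), we get
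$$E_a'+c\|\nabla v\|_a^2\lesssim L\|\theta_a\|^2+\|R_a\|\|\theta_a\|+\|G_1\|_{a-1}^2.\tag{6.5}$$
For $a=s$ the right side has integral $O(X^3)$, by (5.2), (5.8) and (5.12). Together with (6.4), this yields
$$\sup_{[0,T]}(E_s+\mathcal E)+\int_0^T\big(\|\nabla v\|_s^2+\|\nabla v_t\|^2\big)\lesssim\varepsilon_1^2.\tag{6.6}$$

Next put $y=\Lambda^{s-1}v$ and $\theta=\Lambda^{s-1}\tilde\rho$. Applying $\Lambda^{s-1}$ to the momentum equation and testing with $y_t$ gives
$$\|\sqrt{\rho^*}y_t\|^2+\tfrac d{dt}\big(\tfrac\mu2\|\nabla y\|^2+g(\theta,w[y])\big)=g(\theta_t,w[y])-(f\rho^*y^\perp+\Lambda^{s-1}G_1,y_t).$$
Here $|(\theta,w[y])|\lesssim E_s$, and $\|\theta_t\|+\|w[y]\|\lesssim\|\nabla v\|_{s-1}$ by (2.2). Integrate in time, and use (5.2), (6.6) and the first inequality in (5.1). We conclude that
$$X_1\lesssim M,\qquad\text{where }M:=\varepsilon_1+\sup_{[0,T]}\|\eta\|_{H^s}\lesssim X.\tag{6.7}$$

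### 6.3 Decay

Let $0<\delta\le1$. Apply the inequality $1\le y+y^{-s/2}$ with $y=\delta\tau|k|^2/\lambda$. By (2.7), (2.10) and (4.2),
$$\|\theta_{s/2}\|^2\lesssim\delta\tau\|\nabla v^S\|_{s/2}^2+(\delta\tau)^{-s/2}M^2 .$$
Let $E=E_{s/2}+\mathcal E$ and $\mathcal D=c(\|\nabla v\|_{s/2}^2+\|\nabla v_t\|^2)$. By (6.4), (6.5), (5.8), (5.9) and (5.11), we have $E'+\mathcal D\le\mathcal R$ with $\mathcal R\lesssim_1X^3\tau^{-1-s/2}$.

We also have $E\lesssim\mathcal D+\|\theta_{s/2}\|^2$, and $\|\nabla v^S\|_{s/2}^2\lesssim\mathcal D+\mathcal N^2$ by (5.7). So
$$E/\tau\lesssim(\tau^{-1}+\delta)\mathcal D+\mathcal N^2+\delta^{-s/2}M^2\tau^{-1-s/2}.$$
Fix $\delta$ small and $t_0$ large. Lemma 5 with $\gamma=s/2$ gives
$$\|\tilde\rho\|_{s/2}\lesssim M\tau^{-s/4},\qquad \|\nabla v\|_{s/2}\lesssim_2M\tau^{-1/2-s/4}.$$

Now $\mathcal E/\tau\lesssim\tau^{-1}\|\nabla v_t\|^2+\tau^{-1}\|\nabla v\|^2$, and the last term is $\lesssim_1M^2\tau^{-2-s/2}$. Lemma 5, applied to (6.4) with $\gamma=1+s/2$, gives
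$$\|\nabla v\|+\|v_t\|\lesssim M\tau^{-1/2-s/4},\qquad \|\nabla v_t\|+\|w\|\lesssim_2M\tau^{-1-s/4}.$$
Using also (6.3) and interpolation, we have proved
$$X_2\lesssim M,\qquad \|w^I\|_2\lesssim_2M\tau^{-1-s/4},\qquad \|\theta_a\|\lesssim M\tau^{-\gamma_a}\quad(s/2\le a\le s).\tag{6.8}$$

## 7. The vertical velocity and the bound for $X_3$

Fix $a\in\{s/2,s-1\}$ and write
$$\gamma=\gamma_a\le s/4,\quad \theta=\theta_a\in H^1,\quad u=\mathcal S\theta=|\nabla_h|^av^S\in H^2,\quad \omega=w[u],\quad \mathbf u=(u,\omega).$$
By the definition of $\mathcal S$, $\mu(\nabla u_t,\nabla u)=-g(\theta_t,\omega)$. Inserting (5.10) gives
$$\tfrac\mu2\tfrac d{dt}\|\nabla u\|^2+g\|\sqrt B\,\omega\|^2=g(R_a-B|\nabla_h|^aw^I,\omega)-g(\theta,U\cdot\nabla\omega).\tag{7.1}$$

For the last term, let $\phi=U\cdot\nabla u-\mathbf u\cdot\nabla v$ be the horizontal part of the Lie bracket of $U$ and $\mathbf u$. For a.e. $t$ it lies in $H^1_0$, because $U$ is Lipschitz, $v\in H^3$, and $U,\mathbf u$ vanish on the lids. Since both fields are divergence-free,
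$$\phi_i=\sum_{j=1}^2\partial_j(v_ju_i-u_jv_i)+\partial_z(wu_i-\omega v_i).$$
The sum has zero horizontal divergence. Hence
$$w[\phi]=\operatorname{div}_h(\omega v-wu)=U\cdot\nabla\omega-\mathbf u\cdot\nabla w,$$
and $\phi\in V$. Testing the equation for $u$ with $\phi$ gives
$$g(\theta,U\cdot\nabla\omega)=-\mu(\nabla u,\nabla\phi)+g(\theta,\mathbf u\cdot\nabla w).$$

We estimate the pieces as follows:
$$
\begin{aligned}
|(\nabla u,\nabla(U\cdot\nabla u))|&\lesssim L\|\nabla u\|^2,\\
|(\nabla u,\nabla(u\cdot\nabla_hv))|&\lesssim(L+\|\nabla v\|_{3/2+2\kappa})\|\nabla u\|^2,\\
|(\nabla u,\nabla(\omega\partial_zv))|&\le\|\Delta u\|\,\|\nabla v\|_{L^\infty}\|\omega\|,\\
|(\theta,\mathbf u\cdot\nabla w)|&\lesssim\|\theta\|\big(L\|\omega\|+\|u\|_{1/2}\|w\|_{3/2+\kappa,\,1/2+\kappa}\big).
\end{aligned}\tag{7.2}
$$
The first line uses $\operatorname{div}U=0$. The second uses (2.1) and $\|u\|_{1/2-\kappa,\,1/2+\kappa}\lesssim\|\nabla u\|$. The third is an integration by parts, and the fourth uses (2.1).

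We claim that every right side in (7.2) is $\lesssim_1X^3\tau^{-2-2\gamma}$. By the definition of $X$, by (6.8) and by (2.10),
$$\|\theta\|\lesssim X\tau^{-\gamma},\quad \|\nabla u\|\lesssim X\tau^{-\frac12-\gamma},\quad \|\omega\|\lesssim_2X\tau^{-1-\gamma},\quad \|u\|_{1/2}\lesssim_4X\tau^{-\frac34-\gamma}.$$
By (5.5), (5.6) and (5.8),
$$L+\|\nabla v\|_{3/2+2\kappa}\lesssim_2X\tau^{-1},\qquad \|w\|_{3/2+\kappa,\,1/2+\kappa}\lesssim_2X\tau^{-5/4}.$$
This proves the claim for all lines but the third.

For the third line we have two bounds on $\Delta u$. Estimate (5.4) at $(a+1,0)$ and $(a,1)$ gives $\|\Delta u\|\lesssim_2X\tau^{-\gamma}$. Estimates (2.10) and (5.3) give the pointwise bound $\|\Delta u\|\lesssim X\tau^{1/2-\gamma}$. So by (5.8), and since $s/4>1/2$,
$$\|\Delta u\|\,\|\nabla v\|_{L^\infty}\lesssim X\tau^{-1}\|\Delta u\|+X\tau^{1/2-\gamma}(\|\nabla v_t\|+\mathcal N)\lesssim_2X^2\tau^{-1-\gamma}.$$
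This proves the claim.

Using also (5.11) and (6.8), identity (7.1) becomes
$$\tfrac d{dt}\|\nabla u\|^2+c\|\omega\|^2\le\mathcal R,\qquad \mathcal R\lesssim_1M^2\tau^{-2-2\gamma}.$$
Finally, $\mu\|\nabla u\|^2=-g(\theta,\omega)$. Hence $4\|\nabla u\|^2/\tau\le\frac c2\|\omega\|^2+C\tau^{-2}\|\theta\|^2$, and the last term is $O(M^2\tau^{-2-2\gamma})$ by (6.8). Lemma 5 gives
$$\|\nabla u\|\lesssim M\tau^{-1/2-\gamma},\qquad \|\omega\|\lesssim_2M\tau^{-1-\gamma}.$$
Since $\|w\|_a\lesssim\|\omega\|+\|w^I\|_2$, we conclude that
$$X_3\lesssim M.\tag{7.3}$$

## 8. Vertical derivatives

**Lemma 8.** *We have*
$$\sup_{[0,T]}\|A^{s/4}\eta\|^2\lesssim\varepsilon_1^2+\int_0^T\|\eta\|_{s/2}^2+X\int_0^T(\|\nabla v\|+\|\nabla v_t\|).$$

*Proof.* **Step 1: the commutator with $D$.** Let $Z=D(U\cdot\nabla\eta)-U\cdot\nabla D\eta$. Its components are
$$Z_i=\partial_i\partial_zU\cdot\nabla\eta+\partial_zU\cdot\nabla\partial_i\eta+\partial_iU\cdot\nabla\partial_z\eta .$$
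We claim that
$$\|Z\|_{H^r}\lesssim_2X^2\tau^{-1-\kappa}.\tag{8.1}$$
By (2.5), the term $\nabla_hw\,\partial_z^2\eta$ is bounded by $X(L+\|w\|_{2-6\kappa,r})$. By (5.6), the last norm decays with exponent $1+3\kappa$.

Every other term has the form $\chi\nabla\phi$ or $\phi\nabla\chi$, where
$$(\phi,\chi)=(\nabla v,\nabla_h\eta)\qquad\text{or}\qquad(\phi,\chi)=(\operatorname{div}_hv,\partial_z\eta).$$
The contribution of $v^I$ is $O(X\|v^I\|_{H^3})$, which is admissible by (5.7). For $v^S$, use (2.4) with $\alpha=\frac12$ in the first case and $\alpha=0$ in the second. This gives the bound
$$
\begin{aligned}
X\|\nabla v^S\|_*&+\big(\|\nabla v^S\|_{s-1/2,\,0}+\|\nabla v^S\|_{1/2,\,s-1}\big)\|\eta\|_{3/2+\kappa,\,1/2+\kappa}\\
&+\big(\|\nabla v^S\|_{s-1,\,0}+\|\nabla v^S\|_{1,\,s-2}\big)\|\eta\|_{1+\kappa,\,3/2+\kappa}.
\end{aligned}
$$
By (5.3) and (5.4), the three terms decay with exponents $1+\kappa$, $\frac34+(\frac14+3\kappa)$ and $1+3\kappa$. This proves (8.1).

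**Step 2: the energy.** For $N\ge1$ set
$$\psi=(1+N^{-4}A)^{-1}\eta,\qquad \zeta=\eta-\psi=N^{-4}A\psi\in H^2_0,$$
$$\mathcal K_N=(D\eta,D\zeta)=\|D\zeta\|^2+N^4\|\zeta\|^2=\sum\frac{\lambda^2}{N^4+\lambda}|\hat\eta|^2 .$$
Let $d\nu=N^{2r-1}dN$ on $[1,\infty)$. By scaling, $\int\mathcal K_N\,d\nu\simeq\|A^{s/4}\eta\|^2$. Since $r<1$, we also have
$$\int N^{-2j}(1+\lambda N^{-4})^{-2}d\nu\lesssim\lambda^{(r-j)/2}\qquad(j=1,2).\tag{8.2}$$
Put $P_N=N^{-1}\|D\psi\|_{H^1}+N^{-2}\|D\psi\|_{H^2}$. By (2.7), (2.8) and (8.2),
$$\int P_N^2\,d\nu\lesssim\|\eta\|_{H^s}^2\le X^2 .$$

By (4.1), $(\partial_t+U\cdot\nabla)D\eta=Dw-Z$. Therefore
$$\tfrac12\tfrac d{dt}\|D\eta\|^2=(Dw-Z,D\eta),$$
$$\tfrac12\tfrac d{dt}(D\eta,D\psi)=(\eta_t,A\psi)=(Dw-Z,D\psi)+(D\eta,U\cdot\nabla D\psi).$$
The integration by parts in the last equality is valid for smooth clamped $\eta$. It extends to $\eta\in H^2_0$ by density, with $\psi$ fixed. Subtracting, and using $(D\psi,U\cdot\nabla D\psi)=0$, we get
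$$\tfrac12\mathcal K_N'=(Dw^S,D\zeta)+(Dw^I-Z,D\zeta)-(D\zeta,U\cdot\nabla D\psi).\tag{8.3}$$

For a Lipschitz function $\phi$, let $\phi_N$ be obtained by even reflection across the lids and convolution with a nonnegative mollifier at scale $1/N$. Then
$$N|\phi-\phi_N|+|\nabla\phi_N|+N^{-1}|\nabla^2\phi_N|\lesssim\|\nabla\phi\|_{L^\infty}.$$

**Step 3: the transport term.** Since $\zeta\in H^2_0$ and $D^*D\psi=N^4\zeta$,
$$(D\zeta,U_N\cdot\nabla D\psi)=(\zeta,[D^*,U_N\cdot\nabla]D\psi)-\tfrac12N^4(\zeta,\zeta\operatorname{div}U_N).$$
No boundary terms occur. The commutator has norm $O(LN^2P_N)$, and $\|(U-U_N)\cdot\nabla D\psi\|\lesssim LP_N$. Hence
$$|(D\zeta,U\cdot\nabla D\psi)|\lesssim L(\mathcal K_N+P_N^2).$$
The $\nu$-integral of the right side is $O(LX^2)$.

**Step 4: the source term.** Let $h=Dw^I-Z$. For any splitting $h=h_0+h_1$ with $h_1\in H^2$,
$$|(h,D\zeta)|\le\|h_0\|\|D\zeta\|+\|D^*h_1\|\|\zeta\|\lesssim(\|h_0\|+N^{-2}\|h_1\|_{H^2})\,\mathcal K_N^{1/2}.$$
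Take the infimum over splittings and use the real interpolation identity $H^r=(L^2,H^2)_{r/2,2}$. Since $Dw^I=-\nabla\operatorname{div}_hv^I$, we obtain
$$\int|(h,D\zeta)|\,d\nu\lesssim X\|h\|_{H^r}\lesssim X(\|v^I\|_{H^3}+\|Z\|_{H^r}).$$

**Step 5: the gravity term.** By (2.9), $(Dw^S,D\zeta)=-\frac g\mu(\beta\nabla_h\eta,\nabla_h\zeta)$. Put $\xi=\nabla_h\psi$, so that $\nabla_h\zeta=N^{-4}A\xi$. Then
$$(\beta\nabla_h\eta,\nabla_h\zeta)=(\beta\nabla_h\zeta,\nabla_h\zeta)+((\beta-\beta_N)\xi,\nabla_h\zeta)+N^{-4}(D(\beta_N\xi),D\xi).$$
We have $\beta,\beta_N\gtrsim1$ and $|D(\beta_N\xi)-\beta_ND\xi|\lesssim|\nabla\xi|+N|\xi|$. Young's inequality gives the one-sided bound
$$(Dw^S,D\zeta)\le C(N^{-2}\|\xi\|^2+N^{-4}\|\nabla\xi\|^2)\le C(N^{-2}\|\nabla_h\eta\|^2+N^{-4}\|\Delta_h\psi\|^2).$$
In the last step we used $\|\partial_z\xi\|^2\le\|\xi\|\|A^{1/2}\xi\|\le N^2\|\nabla_h\eta\|^2$. By (8.2) and $\lambda\ge|k|^2$, the $\nu$-integral of the right side is at most
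$$C\|\nabla_h\eta\|^2+C\sum|k|^4\lambda^{r/2-1}|\hat\eta|^2\lesssim\|\eta\|_{s/2}^2 .$$

Now integrate (8.3) in $t$ and against $\nu$. Steps 3–5, together with (5.7), (5.8) and (8.1), give the lemma. ∎

## 9. Proofs of Proposition 7, Theorem 1 and Corollary 3

**Proposition 7.** By (6.7), (6.8) and (7.3), $X\lesssim M$. By (4.4) and (6.6), $\|\eta\|_s\lesssim\varepsilon_1$. Hence (2.7) and Lemma 8 give
$$X^2\lesssim\varepsilon_1^2+\int_0^T\|\eta\|_{s/2}^2+X\int_0^T(\|\nabla v\|+\|\nabla v_t\|).$$
Split the integrals at a time $T_1\ge1$. Before $T_1$ use (6.6), and after $T_1$ use the decay contained in $X_2$. This gives
$$X^2\le C\big(T_1\varepsilon_1^2+T_1^{1/2}\varepsilon_1X+T_1^{-1/8}X^2\big),$$
with $C$ independent of $T$ and $T_1$. Choosing $T_1$ large yields $X\lesssim\varepsilon_1$. ∎

**Theorem 1.** The quantity $X$ is continuous in $T$, and it is $O(\varepsilon)$ as $T\to0$. For small $\varepsilon$, Proposition 7 and continuity give $X\lesssim\varepsilon$ on the whole interval of existence. The minimum of $\rho$ is conserved, so (4.2) and Proposition 6 show that the solution is global.

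The uniform bounds follow from (4.2) and (5.8). By (4.3), $\|\varrho\|\lesssim\varepsilon\tau^{-s/4}$. Interpolating this with (4.2) gives the rates in $H^\sigma$. The bound for $\|v\|_{H^1}+\|v_t\|$ is part of $X_2$. Finally, (2.6) and (2.11) give
$$\|v\|_{H^2}\lesssim\|G\|+\|\nabla v^S\|_1+\|\nabla v^S\|_{1/2}^{1/2}\|\tilde\rho\|_{1/2}^{1/2}\lesssim\varepsilon\tau^{-(s+1)/4}.\qquad∎$$

**Corollary 3.** The solutions of [1] satisfy $\rho\in C_tH^4$, $v\in C_tH^4\cap L^2_tH^5$ and $v_t\in C_tH^2$. So they are strong solutions, and Theorem 1 applies to them.

By (1.3) and (4.5), $\|\nabla v\|\lesssim_2\mathsf N\tau^{-3/2}$. By (1.3) and (5.8), $\mathcal N\lesssim_2\mathsf N^2\tau^{-2}$. Apply Lemma 5 to (6.4) as in §6.3, now with $\gamma=3$. This gives $\mathcal E\lesssim\mathsf N^2\tau^{-3}$. ∎

## 10. Proof of Theorem 2

**Lemma 9.** *For any global strong solution, every $L^2$ limit point of the sequence $(\rho(n))_{n\in\mathbb N}$ is independent of $x$.*

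*Proof.* The nonnegative energy $\int(\frac12\rho|v|^2+gz\rho)$ has derivative $-\mu\|\nabla v\|^2$. Hence $\int_n^{n+1}(\|\nabla v\|^2+\|U\|^2)\to0$. Also $\rho$ is uniformly bounded.

Let $\psi\in C_c^\infty(\Omega)$, and let $\chi\in C_c^\infty(0,1)$ have integral $1$. Test (1.2) with $\chi(t-n)\nabla_h\partial_z\psi$, writing
$$G=(\rho v)_t+\operatorname{div}(\rho U\otimes v)+f\rho v^\perp .$$
All terms containing the velocity tend to zero, so $\int\chi(t-n)(\rho(t),\Delta_h\psi)\,dt\to0$. Since $\rho_t=-\operatorname{div}(\rho U)$, it follows that $(\rho(n),\Delta_h\psi)\to0$. Every limit point is therefore annihilated by $\Delta_h$. ∎

**Proof of (a).** Let $\mathbf x_0=(0,\frac12)$. Let $\chi\in C_c^\infty(\mathbb R^3)$ have small support and equal $1$ near $0$. Put
$$\phi_j=(z-\tfrac12)\,\chi(2^j(\mathbf x-\mathbf x_0)).$$
Then $\|\phi_j\|_{H^m}\lesssim2^{j(m-5/2)}$ for $m=2,3$. So $|(\phi_i,\phi_j)_{H^{5/2}}|\lesssim2^{-|i-j|/2}$, and the average $J^{-1}\sum_{j=1}^J\phi_j$ has $H^{5/2}$ norm $O(J^{-1/2})$.

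The function $q(z)=(\rho_e(z)-\rho_e(\frac12))/(z-\frac12)$ is $C^3$. Therefore the $C^4$ function
$$\rho_e-\frac qJ\sum_{j=1}^J\phi_j$$
lies within $O(J^{-1/2})$ of $\rho_e$ in $H^{5/2}$. It equals $c=\rho_e(\frac12)$ on a closed ball $\mathsf B$ centred at $\mathbf x_0$. Define $\rho_0$ by adding an arbitrarily small smooth bump, supported inside $\mathsf B$, with value $\delta>0$ at $\mathbf x_0$.

Suppose that the solution is global. Its flow $\Psi_t$ is a homeomorphism of $\overline\Omega$. The circle through $\Psi_t(\mathbf x_0)$ in the $x_1$ direction is not contractible, so it is not contained in $\Psi_t(\mathsf B)$. It therefore meets $\Psi_t(\partial\mathsf B)$. Thus $\rho(t)$ takes the values $c+\delta$ and $c$ at the same height, and
$$\|\tilde\rho(t)\|_{L^\infty}\ge\delta/2\qquad\text{for all }t.$$
By Lemma 9, the orbit of $\rho$ is not precompact in $C(\overline\Omega)$. So it is unbounded in $H^\sigma$ for every $\sigma>3/2$. It is also unbounded in $W^{1,\infty}$, which forces $\int_0^\infty\|\nabla U\|_{L^\infty}=\infty$. ∎

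**Proof of (b).** Suppose that a global solution is bounded in $H^\sigma$, and take $\sigma'\in(3/2,\sigma)$. By compactness and Lemma 9, $\tilde\rho(n)\to0$ in $H^{\sigma'}$. So the traces of $\tilde\rho(n)$ and $\partial_z\tilde\rho(n)$ tend to zero.

By (3.1) the first trace does not depend on time, so $\rho_0$ is constant on each lid. Then (3.1) shows that the second trace does not depend on time either. So $\partial_z\rho_0$ is constant on each lid. ∎

**Proof of (c).** Fix $t$ and a nonzero $\chi\in C_c^\infty(-\frac12,\frac12)$. For $N\ge1$ and $\delta>0$ put
$$\psi=\cos(x_1/l)\,\chi(N(z-\tfrac12)),\qquad \phi=\partial_z^3\psi,\qquad \rho_0=\rho_e+\delta\phi,\qquad v_0=0 .$$
Then $\varepsilon\lesssim\delta N^s\|\phi\|$. Take $\delta$ so small that $\varepsilon\le\min(\varepsilon_0,N^{-2})$. By (4.3) and (4.5),
$$\int_0^\infty\|\nabla v\|^2\lesssim\|\nabla_h\rho_0\|^2\lesssim\delta^2\|\phi\|^2 .$$

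Let $I=(\tilde\rho,\phi/|\rho_e'|)$, so that $I(0)\simeq\delta\|\phi\|^2$. We have $\rho_t=|\rho_e'|w-U\cdot\nabla(\rho-\rho_e)$ and
$$|(w,\phi)|=|(\partial_zv,\nabla_h\partial_z\psi)|\lesssim N^{-2}\|\phi\|\|\nabla v\|.$$
Hence $|I'|\lesssim(N^{-2}+\varepsilon)\|\phi\|\|\nabla v\|$, and so $|I(t)-I(0)|\lesssim N^{-2}\sqrt t\,I(0)$. Choose $N=K\tau^{1/4}$ with $K$ a large constant. Then $I(t)\ge I(0)/2$.

On the other hand, $|I(t)|\lesssim N^{-\sigma}\|\phi\|\|\tilde\rho(t)\|_{H^\sigma}$. Indeed, this bound for the linear functional holds for $\sigma=0$ and, by integration by parts, for $\sigma=3$, and hence for the exponents in between. Therefore
$$\|\rho(t)-\rho^*\|_{H^\sigma}\gtrsim\|\tilde\rho(t)\|_{H^\sigma}\gtrsim\delta N^\sigma\|\phi\|\gtrsim\varepsilon\tau^{-(s-\sigma)/4}.$$

Finally, $\|\varrho(t)\|^2\lesssim\mathcal H(t)=\mu\int_t^\infty\|\nabla v\|^2$. A uniform bound $\|v\|_{H^1}\le C\varepsilon\tau^{-\gamma}$ with $\gamma>(s+2)/4$ would contradict the case $\sigma=0$. ∎
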